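\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathbf{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Clusters around saddle points: a short proof]{A short proof of the existence of positive and sign-changing clusters around saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\e^2\Delta v+V(x)v=f(v)$ in $\R^N$ for small $\e>0$. D'Aprile and Ruiz proved that a nondegenerate saddle point of $V$ carries positive clusters with any number of peaks, and sign-changing clusters with at most six peaks. We give a short, self-contained proof, in which one linking of two affine subspaces treats all choices of signs at once. It also removes the condition on the numbers of positive and negative peaks that was required when the Hessian of $V$ has only one positive eigenvalue.
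\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the singularly perturbed equation
\begin{equation}\label{eq}
-\e^2\Delta v+V(x)v=f(v)\quad\text{in }\R^N,\qquad N\ge2,
\end{equation}
which describes standing waves of the nonlinear Schr\"odinger equation in the semiclassical regime $\e\to0^+$. The model nonlinearity is $f(v)=|v|^{p-2}v$.

Solutions with one spike near a nondegenerate critical point of $V$ go back to Floer and Weinstein \cite{FW}; see \cite{AM} for the subsequent theory. A \emph{cluster} is a solution with several peaks, all tending to the same point. Kang and Wei \cite{KW} found positive clusters at strict local maxima of $V$ and excluded them at nondegenerate minima. At a minimum, D'Aprile and Pistoia \cite{DP} obtained sign-changing clusters with up to six peaks. Saddle points were treated by Dancer and Yan \cite{DY}, for positive solutions of a related equation, and by D'Aprile and Ruiz \cite{DR} for \eqref{eq}. Our purpose is to give a simpler proof of the two theorems of \cite{DR}.

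We make the following assumptions on $f$.
\begin{enumerate}
\item[(f1)] $f\in C^{1+\sigma}_{loc}(\R)$ for some $\sigma\in(\sqrt2-1,1)$, $f$ is odd, and $f'(0)=0$.
\item[(f2)] The equation $-\Delta w+w=f(w)$ has a positive solution $w$ in $\R^N$ that is maximal at $0$ and vanishes at infinity, and the kernel of $\Delta-1+f'(w)$ in $H^2(\R^N)$ is spanned by $\partial_1w,\dots,\partial_Nw$.
\end{enumerate}
The further assumptions of \cite{DR} (subcritical growth, $f\in C^2(0,\infty)$, uniqueness of $w$) will not be needed. It is classical (see \cite{GNN}) that $w$ is radial and decreasing and that, for some $c_*>0$,
\begin{equation}\label{decay}
w(t)\sim-w'(t)\sim c_*\,t^{-\frac{N-1}2}e^{-t}\quad\text{as }t=|x|\to\infty .
\end{equation}
From the equation, $w\in C^3(\R^N)$ and $|\nabla w|+|D^2w|\le Cw$. The assumptions on the potential are those of \cite{DR}.
\begin{enumerate}
\item[(V1)] $V\in C^2(\R^N)$ and $\inf V>0$.
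\item[(V2)] $P_0$ is a nondegenerate critical point of $V$ with $V(P_0)=1$, and the number $r$ of positive eigenvalues of $D^2V(P_0)$ satisfies $1\le r\le N-1$.
\end{enumerate}

The first theorem concerns positive clusters.

\begin{theorem}\label{th1}
Assume (f1)--(f2) and (V1)--(V2), let $\ell\ge1$, and put $\tau_1=\dots=\tau_\ell=1$. For all small $\e>0$ there are a positive solution $v_\e\in H^1(\R^N)$ of \eqref{eq} and points $P_1^\e,\dots,P_\ell^\e$ such that, as $\e\to0^+$,
\begin{enumerate}
\item[\rm(i)] $v_\e(x)=\sum_{i=1}^\ell\tau_i\,w\big(\frac{x-P_i^\e}{\e}\big)+o(\e)$ uniformly in $\R^N$;
\item[\rm(ii)] $|P_i^\e-P_0|\le C\e\log\frac1\e$, and $|P_i^\e-P_j^\e|\ge(2-o(1))\,\e\log\frac1\e$ for $i\ne j$.
\end{enumerate}
In particular, for each fixed $\beta\in(0,1)$ and small $\e$, we have $|P_i^\e-P_0|\le\e^\beta$ and $|P_i^\e-P_j^\e|\ge2\beta\e\log\frac1\e$ for $i\neq j$.
\end{theorem}

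The second allows peaks of both signs.

\begin{theorem}\label{th2}
Assume (f1)--(f2) and (V1)--(V2). Let $h,k\ge1$ with $\ell=h+k\le6$, and put $\tau_i=1$ for $i\le h$ and $\tau_i=-1$ for $i>h$. For all small $\e>0$ there are a solution $v_\e\in H^1(\R^N)$ of \eqref{eq} and points $P_1^\e,\dots,P_\ell^\e$ satisfying {\rm(i)} and {\rm(ii)}.
\end{theorem}

For $r=1$, the corresponding theorem of \cite{DR} requires $|h-k|\le1$. The cases $r=1$, $|h-k|\ge2$ appear to be new.

As in \cite{DR}, we reduce the problem to finding a critical point of a function $J$ of the positions of the peaks. The simplification comes from three points.

First, \cite{DR} builds four families of linking sets, adapted to the signs. We start from one configuration whose peaks are well separated both in a positive and in a negative direction of $D^2V(P_0)$. On the two affine subspaces through it the peaks do not interact, so the signs play no role, and $J$ has the geometry of Rabinowitz's saddle point theorem \cite{R}. This modifies the construction used in \cite{DR} for positive peaks.

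Second, a lower bound for $|\nabla J|$ confines the gradient flow to a compact set. This replaces the analysis of constrained critical points on the boundary of a domain. Only $\nabla J$ has to be expanded, and for this a reduction in the energy space, without weighted norms, is enough.

Third, the lower bound rests on the fact that at most six touching peaks cannot balance one another. In \cite{DR} this is quoted from \cite{DP}. We need it only when the sign of each force is determined by the signs of the two peaks. In that case it has a short proof by means of the stress matrix of rigidity theory \cite{C} and the Perron--Frobenius theorem.

Two devices in the compactness proof are taken from \cite{DR}: summing the forces over a group of nearby peaks, and passing to a limit configuration with unit distances (see also \cite{DP}). The interaction estimates are of the same kind as those in \cite[Appendix A]{DR}. No result of \cite{DP} or \cite{DR} is used.

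Section 2 describes the reduction, and Section 3 contains the proof of both theorems. The statements of Section 2 are proved in Appendices A and B.

\medskip\noindent\textbf{Notation.} The letters $c,C$ stand for positive constants independent of $\e$ and of the positions of the peaks. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\e\to0^+$ and are uniform in these positions. Integrals are over $\R^N$ unless indicated, $\|\cdot\|_q$ is the $L^q$ norm, and $L=\log\frac1\e$.

\section{The reduction process}

Take $P_0=0$ and set $M=D^2V(0)$, $V_\e(x)=V(\e x)$. For $u(x)=v(\e x)$, equation \eqref{eq} becomes
\begin{equation}\label{resc}
-\Delta u+V_\e u=f(u).
\end{equation}
We multiply $f$ by an even smooth cut-off function equal to $1$ for $|t|\le w(0)+1$; our solutions will take values in this interval. Thus $f'$ is bounded and globally $\sigma$-H\"older continuous. Let $F(t)=\int_0^tf$. Let $H$ be the Hilbert space of those $u\in H^1(\R^N)$ with $\|u\|^2:=\int(|\nabla u|^2+V_\e u^2)<\infty$, and put
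$$I(u)=\tfrac12\|u\|^2-\int F(u).$$
For $q=N+2/\sigma$ we have $\|f'(u)-f'(v)\|_q\le C\|u-v\|_2^{2/q}$ and $H\subset L^{2q/(q-1)}$. Hence $I\in C^2(H)$ and
\begin{equation}\label{holder}
\|I''(u)-I''(v)\|\le C\|u-v\|^{2/q}.
\end{equation}

Fix $\ell\ge1$ and signs $\tau_i=\pm1$. For $\Q=(Q_1,\dots,Q_\ell)\in\R^{N\ell}$ let $d=\min_{i\ne j}|Q_i-Q_j|$, with $d=\infty$ if $\ell=1$. The configuration space is
$$\Gamma_\e=\{\Q\in\R^{N\ell}:\ |\Q|<L^2,\ d>L\}.$$
Choose $\chi\in C_c^\infty(\R^N,[0,1])$ equal to $1$ on the unit ball, and set
$$w_i=w(\cdot-Q_i),\qquad U=\sum_i\tau_iw_i,\qquad W=\chi(\e\,\cdot)\,U,\qquad Z=\nabla_\Q W .$$
So $Z$ takes values in $\R^{N\ell}$, and its $i$-th block is $Z_i=-\tau_i\chi(\e\,\cdot)\nabla w_i$. The sizes of the forces and of the error will be measured by
$$G=\e^2(L+|\Q|)+\sum_{i<j}w(Q_i-Q_j),\qquad \rho=\e^2L^4+e^{-d/\sqrt2}.$$
On $\Gamma_\e$ we have $\rho=o(1)$, and \eqref{decay} gives $e^{-\gamma d}=o(G)$ for each $\gamma>1$. Since $1+\sigma>\sqrt2$, it follows that
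\begin{equation}\label{rho}
\rho^{1+\sigma}=o(G).
\end{equation}

\begin{lemma}\label{red}
For small $\e$ there is a $C^1$ map $\Gamma_\e\ni\Q\mapsto(\phi,\alpha)\in H\times\R^{N\ell}$ such that $\|\phi\|+|\alpha|\le C\rho$ and
\begin{equation}\label{aux}
I'(W+\phi)[\psi]=\int(\alpha\cdot Z)\psi\quad\text{for all }\psi\in H,\qquad\int\phi Z=0 .
\end{equation}
\end{lemma}

The reduced functional is $J(\Q)=I(W+\phi)$.

\begin{proposition}\label{grad}
For small $\e$ we have $J\in C^2(\Gamma_\e)$ and
\begin{equation}\label{force}
\nabla_{Q_i}J=c_1\e^2MQ_i+c_2\sum_{j\ne i}\tau_i\tau_j\,w(Q_i-Q_j)\frac{Q_i-Q_j}{|Q_i-Q_j|}+o(G),
\end{equation}
where $c_1=\frac12\int w^2$ and $c_2=\int f(w)e^{x_1}>0$.
\end{proposition}

\begin{lemma}\label{sol}
If $\e$ is small and $\nabla J(\Q)=0$, then $u=W+\phi$ solves \eqref{resc} with the original $f$, and $\|u-U\|_\infty\le C\rho$. If all $\tau_i$ equal $1$, then $u>0$.
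\end{lemma}

These three statements are proved in Appendix B.

\section{A min-max argument: proof of Theorems \ref{th1} and \ref{th2}}

Throughout this section, either all the $\tau_i$ are equal or $\ell\le6$. We write $\mu=\e^2L^2$.

\subsection{The linking sets}
Let $A$ and $B$ be the positive and the negative spectral subspace of $M$. By (V2) there are unit vectors $e^+\in A$ and $e^-\in B$. Define $\Q^0$ by
$$Q_i^0=3iL\,(e^++e^-),\qquad i=1,\dots,\ell,$$
and subtract a constant from $J$ so that $J(\Q^0)=0$. Put
$$\Sigma^+=(\Q^0+A^\ell)\cap\{|\Q|<L^2\},\qquad\Sigma^-=(\Q^0+B^\ell)\cap\{|\Q|<L^2\}.$$
On $\Sigma^+$ the $B$-components of the $Q_i$ are frozen, and on $\Sigma^-$ the $A$-components are. So on both sets $d\ge3L$ and $|\Q|\ge3L$. They are therefore convex subsets of $\Gamma_\e$, on which $w(Q_i-Q_j)=O(\e^3)$ for $i\neq j$, and \eqref{force} reads
$$\nabla_{Q_i}J=c_1\e^2MQ_i+o(\e^2|\Q|).$$
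Integrating along the segment from $\Q^0$ to $\Q\in\Sigma^\pm$, and using $|\Q^0|\le CL\le C|\Q|$, we get
$$J(\Q)=\frac{c_1}2\e^2\sum_iMQ_i\cdot Q_i+O(\mu)+o(\e^2|\Q|^2).$$
The frozen components are $O(L)$, so there are $c,C_0>0$ such that
$$\pm J(\Q)\ge c\,\e^2|\Q|^2-C_0\mu\quad\text{on }\Sigma^\pm .$$
Let $D=\{\Q^0+\mathbf b:\mathbf b\in B^\ell,\ |\mathbf b|\le RL\}$, and let $\partial D$ be its boundary sphere. If $R$ is a large constant and $\e$ is small, then $D\subset\Sigma^-$ and
\begin{equation}\label{link}
J\le C_0\mu\ \text{ on }D,\qquad J\le-2C_0\mu\ \text{ on }\partial D,\qquad J\ge-C_0\mu\ \text{ on }\Sigma^+ .
\end{equation}

\subsection{Compactness}
We first show that the peaks cannot be in equilibrium under their mutual forces alone.

\begin{lemma}\label{stress}
Let $n\ge2$, let $X_1,\dots,X_n\in\R^N$ have mutual distances at least $1$, and let $\tau_i=\pm1$ and $a_{ij}=a_{ji}\ge0$ $(i\ne j)$. Call $i$ and $j$ neighbours if $a_{ij}>0$. Suppose that the resulting graph is connected, that $|X_i-X_j|=1$ for neighbours, and that
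\begin{equation}\label{bal}
\sum_{j\ne i}\tau_i\tau_ja_{ij}(X_i-X_j)=0\quad\text{for every }i.
\end{equation}
Then the $\tau_i$ are not all equal, and $n\ge7$.
\end{lemma}

\begin{proof}
Take the scalar product of \eqref{bal} with $X_i$ and sum over $i$. This gives $\sum_{i<j}\tau_i\tau_ja_{ij}=0$, so the signs are not all equal. Now suppose that $n\le6$, and let $m$ be the dimension of the affine span of the points.

\emph{Case $m\le2$.} At a vertex of the convex hull, the unit vectors pointing to the neighbours lie in an open half-plane, and they are linearly dependent by \eqref{bal}. So there are at least three of them. Any two make an angle of at least $60^\circ$, so the hull is a polygon with all angles at least $120^\circ$. As $n\le6$, it is a hexagon with vertices $X_1,\dots,X_6$ and all angles equal to $120^\circ$, and both sides at each vertex lead to neighbours. The hexagon is thus regular with side $1$. Then no vertex has a third neighbour, a contradiction.

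\emph{Case $m\ge3$.} Let $\Omega$ be the symmetric $n\times n$ matrix with off-diagonal entries $\tau_i\tau_ja_{ij}$ and zero row sums. It is nonzero and, by the first step, has trace zero; so its rank is at least $2$. By \eqref{bal} its kernel contains $(g(X_j))_j$ for every affine function $g$, so it has dimension at least $m+1$. Hence $n=6$, $m=3$, and $\Omega$ has just two nonzero eigenvalues, one of each sign.

The matrix $(\tau_i\tau_j\Omega_{ij})$ has the same eigenvalues, and its off-diagonal entries are the $a_{ij}\geq0$. Since the graph is connected, the Perron--Frobenius theorem (applied after adding a multiple of the identity) shows that its largest eigenvalue has a positive eigenvector. So this matrix equals $yy^T-zz^T$ with all $y_i>0$. With $t_i=z_i/y_i$ we obtain
$$a_{ij}=y_iy_j(1-t_it_j)\qquad(i\ne j).$$
Thus $t_it_j\le1$ for $i\ne j$, with strict inequality exactly for neighbours. Relabel so that $t_1\le\dots\le t_6$.

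Three distinct unit spheres in $\R^3$ have at most two common points, so some $i\le3$ and $j\ge4$ are not neighbours. Replacing $z$ by $-z$ and reversing the labels if necessary, we may assume $t_i,t_j>0$. Then
$$1=t_it_j\le t_3t_6\le t_4t_6\le t_5t_6\le1 .$$
So the only possible neighbours of $6$ are $1$ and $2$. By \eqref{bal} both are neighbours, $|X_1-X_2|=2$, and $X_6$ is the midpoint of $X_1$ and $X_2$. Since $0<t_5\le t_6$, both $1$ and $2$ are also neighbours of $5$. Therefore $X_5=X_6$, a contradiction.
\end{proof}

This is the only source of the bound $\ell\le6$. A regular hexagon of positive points with a negative centre shows that the number $7$ in the lemma is sharp.

\begin{proposition}\label{comp}
There is $K>0$ such that, for small $\e$, every $\Q\in\Gamma_\e$ satisfies
$$G\le K\e^2L\qquad\text{or}\qquad G\le K|\nabla J(\Q)| .$$
\end{proposition}

\begin{proof}
Otherwise there are sequences $\e\to0$ and $\Q\in\Gamma_\e$ along which $\e^2L=o(G)$ and $\nabla J=o(G)$. After passing to a subsequence,
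$$\frac{\e^2Q_i}G\to q_i,\qquad\frac{w(Q_i-Q_j)}G\to a_{ij},\qquad\frac{Q_i-Q_j}{|Q_i-Q_j|}\to e_{ij}\qquad(i\neq j).$$
By the definition of $G$, the $q_i$ and $a_{ij}$ are not all zero. By \eqref{force},
\begin{equation}\label{lim}
c_1Mq_i+c_2\sum_{j\ne i}\tau_i\tau_ja_{ij}e_{ij}=0\quad\text{for every }i.
\end{equation}
Join $i$ and $j$ by an edge if $a_{ij}>0$. For an edge, $w(Q_i-Q_j)\ge cG\ge c\max\{\e^2,w(d)\}$, so \eqref{decay} gives
$$|Q_i-Q_j|=O(L)\qquad\text{and}\qquad|Q_i-Q_j|=d+O(1).$$
The first relation shows that $q_i$ is constant on each connected component of the graph. Sum \eqref{lim} over a component. The interaction terms cancel in pairs and $M$ is invertible, so all the $q_i$ vanish.

Hence some component contains an edge. Fix an index $i_0$ in it. Along a subsequence, $(Q_i-Q_{i_0})/d\to X_i$ for every $i$ in this component. These points have mutual distances at least $1$. On edges the second relation gives $X_i-X_j=e_{ij}$, since $d\to\infty$. So \eqref{lim} becomes \eqref{bal}, which contradicts Lemma \ref{stress}.
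\end{proof}

\subsection{Existence of a critical point}
Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,-2C_0\mu]$ and $\zeta=1$ on $[-C_0\mu,\infty)$. For $\Q\in D$, let $\eta(t,\Q)\in\Gamma_\e$ solve
$$\dot\eta=-\zeta(J(\eta))\nabla J(\eta),\qquad\eta(0,\Q)=\Q .$$
By \eqref{link}, the points of $\partial D$ do not move, and along each trajectory $J$ decreases by at most $3C_0\mu$. We control the trajectories with the function
$$\Phi(\Q)=\e^2|\Q|^2+\sum_{i<j}w(Q_i-Q_j),\qquad\text{for which}\quad|\nabla\Phi|\le CG .$$
Choose $C_1$, independent of $\e$, so that $\Phi\le C_1\mu$ both on $D$ and wherever $G\le K\e^2L$. At times when $\Phi(\eta)>C_1\mu$, Proposition \ref{comp} gives
$$\frac{d}{dt}\Phi(\eta)\le CK\,\zeta\,|\nabla J|^2=-CK\frac d{dt}J(\eta).$$
So all trajectories remain in the compact set
$$\mathcal K=\{\Q\in\R^{N\ell}:\Phi(\Q)\le C_2\mu\},\qquad C_2=C_1+3CKC_0 .$$
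By \eqref{decay},
\begin{equation}\label{onK}
|\Q|\le CL\quad\text{and}\quad d\ge(2-o(1))L\qquad\text{on }\mathcal K .
\end{equation}
In particular $\mathcal K\subset\Gamma_\e$, and the trajectories exist for all $t\ge0$.

Fix $t>0$, and let $\pi$ be the orthogonal projection onto $B^\ell$. The map $\mathbf b\mapsto\pi\big(\eta(t,\Q^0+\mathbf b)-\Q^0\big)$ is continuous on the ball $|\mathbf b|\le RL$ of $B^\ell$ and is the identity on its boundary. By Brouwer's theorem it has a zero. So some trajectory lies in $\Sigma^+$ at time $t$. By \eqref{link}, on this trajectory $|J|\le C_0\mu$ and $\zeta=1$ throughout $[0,t]$, whence
$$t\,\min_{\mathcal K}|\nabla J|^2\le2C_0\mu .$$
Letting $t\to\infty$, we conclude that $J$ has a critical point $\Q^\e\in\mathcal K$.

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Let $u$ be the solution associated with $\Q^\e$ by Lemma \ref{sol}. Put $v_\e(x)=u(x/\e)$ and $P_i^\e=\e Q_i^\e$. Then $v_\e\in H^1(\R^N)$ solves \eqref{eq}, and it is positive if all $\tau_i$ equal $1$. The bounds \eqref{onK} give (ii). They also give $\rho\le\e^{\sqrt2-o(1)}=o(\e)$, which proves (i).
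\end{proof}

\appendix
\section{Key estimates}

Define
$$S=-\Delta W+V_\e W-f(W),\qquad T=-\Delta Z+V_\e Z-f'(W)Z,$$
so that $I'(W)[\psi]=\int S\psi$ and $I''(W)[Z,\psi]=\int T\psi$.

\begin{lemma}\label{est}
On $\Gamma_\e$ we have $\|S\|_2+\|S\|_\infty\le C\rho$ and $\|T\|_2\le C\rho^\sigma$. Moreover $c_2>0$, and $\int SZ_i$ equals the right-hand side of \eqref{force}.
\end{lemma}

\begin{proof}
Put $\widetilde V=\chi(\e\,\cdot)(V_\e-1)$ and $E=f(U)-\sum_j\tau_jf(w_j)$. The cut-off acts only where $|x|\ge1/\e$, and there $w_i\le Ce^{-|x|/2}$. So, up to errors $O(e^{-c/\e})$ in $L^2\cap L^\infty$, which we may ignore,
$$S=\widetilde VU-E,\qquad Z_i=-\tau_i\nabla w_i,\qquad T_i=-\tau_i\big(\widetilde V+f'(w_i)-f'(U)\big)\nabla w_i .$$
We shall use $|\nabla w_i|\le Cw_i$ and the bounds
\begin{equation}\label{basic}
w_iw_j\le Ce^{-d}\quad(i\ne j),\qquad|\widetilde V|\le C\e^2|x|^2\le C\e^2L^4w_i^{-1/4}.
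\end{equation}

\emph{Step 1: the norms.} At a given point $x$, let $m=w_k(x)$ be the largest of the $w_j(x)$, and let $s$ be the sum of the others. Then $s\le\ell m$ and $ms\le Ce^{-d}$. Every positive power of $m$ is bounded in $L^1\cap L^\infty$. By (f1),
\begin{equation}\label{taylor}
\Big|E-f'(w_k)\sum_{j\ne k}\tau_jw_j\Big|\le Cs^{1+\sigma},\qquad\text{and so}\qquad|E|\le Cm^\sigma s .
\end{equation}
Therefore
$$|E|\le C(ms)^{1/\sqrt2}\,m^{1+\sigma-\sqrt2}\le Ce^{-d/\sqrt2}\,m^{1+\sigma-\sqrt2}.$$
Also
$$|f'(w_i)-f'(U)|\,w_i\le C\sum_{j\ne i}w_j^\sigma w_i\le Ce^{-\sigma d}w_i^{1-\sigma}.$$
Together with \eqref{basic}, these inequalities give the bounds for $S$ and $T$.

\emph{Step 2: the potential term.} We have
$$\int SZ_i=-\tau_i\int\widetilde VU\nabla w_i+\tau_i\int E\,\nabla w_i+o(G).$$
In the first integral, the terms of $U$ with $j\ne i$ contribute $O(\e^2L^4e^{-d/2})=o(G)$, by \eqref{basic}. Since $|D^2\widetilde V|\le C\e^2$ and $\e Q_i=o(1)$, the remaining term is
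$$-\int\widetilde Vw_i\nabla w_i=\frac12\int w_i^2\,\nabla\widetilde V=c_1\nabla\widetilde V(Q_i)+O(\e^2)=c_1\e^2MQ_i+o(G).$$

\emph{Step 3: the interaction term.} At every point,
$$\Big|E-f'(w_i)\sum_{j\ne i}\tau_jw_j\Big|\,w_i\le Cms^{1+\sigma}\le Ce^{-(1+\sigma/4)d}\,m^{\sigma/2}.$$
Indeed, for $i=k$ the first inequality follows from \eqref{taylor}. For $i\ne k$ we have $w_i\le s$, so the left-hand side is at most $C(m^\sigma s+s^\sigma m)s\le Cms^{1+\sigma}$. After an integration by parts we obtain
$$\tau_i\int E\,\nabla w_i=-\sum_{j\ne i}\tau_i\tau_j\int f(w(y))\,\nabla w(y+Q_i-Q_j)\,dy+o(G).$$
Let $t\to\infty$ and let $\omega$ be a unit vector. By \eqref{decay}, the quotient $\nabla w(y+t\omega)/w(t)$ tends to $-\omega e^{-y\cdot\omega}$, and it is bounded by $C(1+|y|)^{(N-1)/2}e^{|y|}$. As $|f(w(y))|\le Ce^{-(1+\sigma)|y|}$, dominated convergence gives
$$\int f(w(y))\,\nabla w(y+t\omega)\,dy=-w(t)\big(c_2\,\omega+o(1)\big).$$
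This is uniform in $\omega$ by rotation invariance, and the expansion follows.

\emph{Step 4: $c_2>0$.} Let $g(t)$ be the mean of $e^{x_1}$ over the sphere $\partial B_t$. It is also the mean of $\cosh x_1$, so $g'\ge0$, and $g(t)\ge ct^{-(N-1)/2}e^t$ for $t\ge1$. By Green's formula and \eqref{decay}, for large $t$,
\[
\int_{B_t}f(w)e^{x_1}=\int_{B_t}(w-\Delta w)e^{x_1}=|\partial B_t|\,\big(wg'-w'g\big)(t)\ge c .\qedhere
\]
\end{proof}

\section{Lyapunov--Schmidt reduction}

Since $w\in C^3$ and $\chi$ has compact support, the map $\Q\mapsto W$ is $C^2$ into $H$ and $C^3$ into $L^2$. As $V_\e\le C$ on the support of $W$, and $d\to\infty$, we have
\begin{equation}\label{gram}
\|Z\|+\|D^2_\Q W\|_2\le C,\qquad\int Z\otimes Z=c_0\,\mathrm{Id}+o(1),\quad c_0=\int(\partial_1w)^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{red}]
Write $\xi=(\phi,\alpha)\in H\times\R^{N\ell}$. System \eqref{aux} says that $\mathcal F(\xi)=0$, where $\mathcal F$ is the gradient of $\xi\mapsto I(W+\phi)-\int(\alpha\cdot Z)\phi$. The operator $\mathcal A=\mathcal F'(0)$ is self-adjoint, and
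$$\langle\mathcal A\xi,(\psi,\gamma)\rangle=I''(W)[\phi,\psi]-\int(\alpha\cdot Z)\psi-\int(\gamma\cdot Z)\phi .$$

We claim that $\|\mathcal A\xi\|\ge c\|\xi\|$ for small $\e$. If not, there are sequences $\e\to0$, $\Q\in\Gamma_\e$ and $\xi$ with $\|\xi\|=1$ and $\mathcal A\xi\to0$. Testing with $(0,\gamma)$ gives $\int\phi Z\to0$. Testing with $(\alpha\cdot Z,0)$, and using $\|T\|_2\to0$ and \eqref{gram}, gives $\alpha\to0$. Thus $\|\phi\|\to1$ and $\|I''(W)\phi\|_{H^*}\to0$.

Along a subsequence, $\phi(\cdot+Q_i)$ converges weakly in $H^1$ and strongly in $L^2_{loc}$ to some $\phi_i$. Locally uniformly, $V_\e(\cdot+Q_i)\to1$ and $W(\cdot+Q_i)\to\tau_iw$. So
$$\Delta\phi_i-\phi_i+f'(w)\phi_i=0,\qquad\int\phi_i\nabla w=0,$$
and $\phi_i=0$ by (f2). Since $|f'(W)|\le C\sum_iw_i^\sigma$, it follows that $\int f'(W)\phi^2\to0$. Then $\|\phi\|^2=I''(W)[\phi,\phi]+\int f'(W)\phi^2\to0$, a contradiction.

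Being self-adjoint, $\mathcal A$ is therefore invertible, with $\|\mathcal A^{-1}\|\le C$. By \eqref{holder}, the map $\xi\mapsto\xi-\mathcal A^{-1}\mathcal F(\xi)$ has Lipschitz constant at most $\frac12$ on a ball about $0$ whose radius does not depend on $\e$ or $\Q$. Also $\|\mathcal F(0)\|\le C\|S\|_2\le C\rho$. So the map has a unique fixed point in that ball, and this point has norm at most $C\rho$. The operator $\mathcal F'$ is invertible there, so the fixed point is $C^1$ in $\Q$ by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
By \eqref{aux} and the derivative of the constraint $\int\phi Z=0$,
\begin{equation}\label{dJ}
\nabla J=I'(W+\phi)[Z]-\Big(\int\phi\,D_\Q^2W\Big)\alpha=\Big(\int Z\otimes Z-\int\phi\,D^2_\Q W\Big)\alpha .
\end{equation}
The last expression is $C^1$ in $\Q$, so $J\in C^2$. In the middle expression the second term is $O(\rho^2)$, and the first is
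$$\int SZ+\int T\phi-\int\big(f(W+\phi)-f(W)-f'(W)\phi\big)Z .$$
Here $|\int T\phi|\le C\rho^{1+\sigma}$ by Lemma \ref{est}. The last integral is bounded by
$$C\int|\phi|^{1+\sigma}|Z|\le C\|\phi\|_2^{1+\sigma}\|Z\|_{2/(1-\sigma)}\le C\rho^{1+\sigma}.$$
Hence $\nabla J=\int SZ+o(G)$ by \eqref{rho}, and Lemma \ref{est} gives \eqref{force}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sol}]
By \eqref{gram}, the last matrix in \eqref{dJ} is $c_0\mathrm{Id}+o(1)$. So $\alpha=0$, and $u$ solves \eqref{resc} with the truncated $f$. Then
$$-\Delta\phi+V_\e\phi=f(W+\phi)-f(W)-S,$$
and Kato's inequality $\Delta|\phi|\ge\operatorname{sgn}(\phi)\Delta\phi$ gives $-\Delta|\phi|\le C|\phi|+|S|$. The local bound for subsolutions \cite[Theorem 8.17]{GT} yields, for every $x$,
$$\sup_{B_1(x)}|\phi|\le C\big(\|\phi\|_{L^2(B_2(x))}+\|S\|_\infty\big)\le C\rho .$$
Thus $\|u-U\|_\infty\le C\rho$. In particular $|u|\le w(0)+o(1)$, so the truncation has no effect.

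If all $\tau_i$ equal $1$, then $W\ge0$ and $u^-=\max\{-u,0\}\le|\phi|\le C\rho$. Testing the equation with $u^-$, we get
$$\|u^-\|^2=\int f(u^-)u^-\le C\rho^\sigma\|u^-\|^2,$$
so $u^-=0$. Since $u\not\equiv0$, the strong maximum principle gives $u>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Progr. Math. 240, Birkh\"auser, Basel, 2006.

\bibitem{C} R. Connelly, \emph{Rigidity and energy}, Invent. Math. 66 (1982), 11--33.

\bibitem{DY} E. N. Dancer, S. Yan, \emph{On the existence of multipeak solutions for nonlinear field equations on $\R^N$}, Discrete Contin. Dynam. Systems 6 (2000), 39--50.

\bibitem{DP} T. D'Aprile, A. Pistoia, \emph{Existence, multiplicity and profile of sign-changing clustered solutions of a semiclassical nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1423--1451.

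\bibitem{DR} T. D'Aprile, D. Ruiz, \emph{Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems}, Math. Z. (2011), 605--634, doi:10.1007/s00209-010-0686-5; arXiv:0907.0558.

\bibitem{FW} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A, Academic Press, New York, 1981, 369--402.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KW} X. Kang, J. Wei, \emph{On interacting bumps of semiclassical states of nonlinear Schr\"odinger equations}, Adv. Differential Equations 5 (2000), 899--928.

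\bibitem{R} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., Providence, 1986.

\end{thebibliography}

\end{document}
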